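\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}{Question}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Torelli groups and injections into mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_g$ be the closed orientable surface of genus $g\geq 7$. We show that every injective homomorphism from the Torelli group of $S_g$ to the extended mapping class group of $S_g$ is induced by a homeomorphism. In these genera, this answers a question recorded by Hensel, Horbez, and Wade. The same holds for every term of the Johnson filtration, for every normal subgroup with an element of small enough support, and for their subgroups of finite index. In particular, all of these groups are co-Hopfian. The proof adapts a packing argument of Bell and Margalit.
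\end{abstract}

\maketitle

\section{Introduction}

The \emph{mapping class group} $\Mod(S_g)$ consists of the isotopy classes of orientation preserving homeomorphisms of the closed orientable surface $S_g$ of genus $g$. We write $\Mod^\pm(S_g)$ when orientation reversing classes are allowed. The \emph{Johnson filtration} is the sequence of normal subgroups
\[ \J_g(i)=\ker\bigl(\Mod(S_g)\to \operatorname{Out}(\pi/\gamma_{i+1}\pi)\bigr),\qquad i\geq 1, \]
where $\pi=\gamma_1\pi>\gamma_2\pi>\cdots$ is the lower central series of $\pi_1(S_g)$. The first term is the \emph{Torelli group} $\I_g$, and the second is the \emph{Johnson kernel}.

Hensel, Horbez, and Wade proved that, for $n\geq 4$, the Torelli subgroup of $\operatorname{Out}(F_n)$ has only one embedding in $\operatorname{Out}(F_n)$ up to conjugacy. They pointed out that the corresponding question for surfaces was open \cite{hhw}. We answer it for $g\geq 7$.

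\begin{mthm}\label{main1}
Let $g\geq 7$, and let $\Gamma$ be a subgroup of finite index in $\I_g$, or in any $\J_g(i)$. For every injective homomorphism $\rho:\Gamma\to\Mod^\pm(S_g)$ there is an $h\in\Mod^\pm(S_g)$ such that
\[ \rho(f)=hfh^{-1}\qquad\text{for all } f\in\Gamma. \]
\end{mthm}

The proof uses little about the Johnson filtration. A \emph{block of genus $k$} is a connected subsurface of genus $k\geq 1$ with two boundary curves and connected complement. A mapping class is \emph{$k$-small} if it is supported in a block of genus $k$ and has infinite order as a mapping class of the interior of that block. For example, a nontrivial element supported in a subsurface of genus $k\leq g-2$ with one boundary curve is $k$-small.

\begin{mthm}\label{main2}
Let $N$ be a normal subgroup of $\Mod(S_g)$ that contains a $k$-small element, where $g>6k$. Let $\Gamma$ have finite index in $N$, and let $\rho:\Gamma\to\Mod^\pm(S_{g'})$ be an injective homomorphism, where $2\leq g'\leq g$. Then $g'=g$, and $\rho$ is conjugation by an element of $\Mod^\pm(S_g)$.
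\end{mthm}

\begin{cor}\label{cohopf}
Every group $\Gamma$ as in Main Theorem~\ref{main1} or~\ref{main2} is co-Hopfian: its injective endomorphisms are surjective.
\end{cor}

Some hypothesis on $N$ is needed, since Dahmani, Guirardel, and Osin constructed nontrivial free normal subgroups of $\Mod(S_g)$ \cite{dgo}.

Earlier theorems about these groups restrict the image of $\rho$. Farb and Ivanov determined the isomorphisms between finite index subgroups of $\I_g$ \cite{fi}. Brendle and Margalit classified the injections of finite index subgroups of $\I_g$ into $\I_g$, and of $\J_g(2)$ into $\J_g(2)$ \cite{brm1}. Kida extended this to more surfaces, and to injections of finite index subgroups of $\J_g(2)$ into $\I_g$ \cite{k1,k2}.

The closest result to Main Theorem~\ref{main2} is also due to Brendle and Margalit \cite{brm2}. They treat normal subgroups containing a pure element with a component that occupies less than a third of the surface, and they show that automorphisms and abstract commensurations of such groups are induced by homeomorphisms. This applies to $\J_g(i)$ for $g\geq 7$. Our smallness hypothesis is stronger than theirs, but we assume nothing about the image. To our knowledge, even the co-Hopfian property is new for $\J_g(i)$ with $i\geq 3$.

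The classical approach to injections, due to Ivanov and McCarthy \cite{im}, recognizes Dehn twists inside abelian subgroups of maximal rank. Here that rank is $3g-3$ in the target \cite{blm} and only $2g-3$ in $\I_g$ \cite{v}, and $\Gamma$ need not contain any twists. We use instead an idea from Bell and Margalit's study of injections of braid groups \cite{bm}. They determine the topological type of the image of a half-twist by packing: commuting conjugates must go to disjoint curves, and there is only one way for these to fit in the target. When the target is larger than the source, they spread a local conclusion over the whole surface by means of a connected complex.

In our setting, commuting subgroups go to disjoint subsurfaces, and the quantity being packed is hyperbolic area. This reduces Main Theorem~\ref{main2} to the following statement, whose terms are defined in Section~\ref{background}.

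\begin{mthm}\label{main3}
Let $k\geq1$, $g>6k$, and $2\leq g'\leq g$. Let $\Phi$ be a superinjective map from the admissible regions of $S_g$ to the regions of $S_{g'}$. Then $g'=g$, and there is an $h\in\Mod^\pm(S_g)$ such that $\Phi(Y)=h(Y)$ for every $j$-region $Y$ with $3k\leq j\leq g-3k$.
\end{mthm}

The difficulty is that $\Phi$ might shrink subsurfaces, leaving slack in the packing. What rules this out is a dichotomy. Either cutting $Y$ along some arc lowers the area of $\Phi(Y)$ by more than it lowers that of $Y$, or a whole triangulation of $Y$ can be carried into $\Phi(Y)$ (Proposition~\ref{count}).

\p{Outline.} Section~\ref{johnson} deduces Main Theorem~\ref{main1} and Corollary~\ref{cohopf} from Main Theorem~\ref{main2}. Section~\ref{background} contains definitions and the results we quote. In Section~\ref{relations} we translate commutation into disjointness, and deduce Main Theorem~\ref{main2} from Main Theorem~\ref{main3}. The latter is proved in Section~\ref{geometric}:
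\begin{itemize}
\item Step 1: $\Phi$ preserves the area of regions of intermediate genus.
\item Step 2: on each such region, $\Phi$ is induced by a homeomorphism.
\item Step 3: these homeomorphisms fit together.
\end{itemize}
Section~\ref{complexes} proves two topological lemmas needed along the way, and Section~\ref{questions} lists what remains open.

\section{The Johnson filtration is co-Hopfian}\label{johnson}

In this section we take Main Theorem~\ref{main2} for granted.

\begin{proof}[Proof of Main Theorem~\ref{main1}]
We must find a $1$-small element of $\J_g(i)$. In a block $B$ of genus $1$, choose two intersecting curves that each bound a one-holed torus. The twists about them lie in $\I_g$. The curves meet at least twice, so the twists generate a free group of rank $2$, which injects into the mapping class group of the interior of $B$ \cite[Chapter 3]{fm}. Since $\I_g/\J_g(i)$ is nilpotent, some nontrivial element of this free group lies in $\J_g(i)$.
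\end{proof}

\begin{proof}[Proof of Corollary~\ref{cohopf}]
An injective endomorphism of $\Gamma$ is conjugation by some $h$, so $h^2\Gamma h^{-2}\subset h\Gamma h^{-1}\subset\Gamma$. As $h^2$ lies in $\Mod(S_g)$, the first and last groups have the same finite index in $N$. Hence all three are equal.
\end{proof}

\section{Background}\label{background}

From now on $k\geq1$, $g>6k$, and $2\leq g'\leq g$. We put $S=S_g$ and $S'=S_{g'}$, and fix hyperbolic metrics on both.

\p{Regions.} A \emph{region} is the interior of a compact subsurface with geodesic boundary. It need not be connected. An essential subsurface without annular components determines a region: absorb the complementary annuli and straighten the boundary. This operation preserves inclusion and disjointness, and it makes mapping classes act on regions.

The \emph{area} of a region is $|W|=-\chi(W)$, which is its hyperbolic area divided by $2\pi$. If $V\subsetneq W$, then $W-\overline V$ is a region of area $|W|-|V|>0$. A region of area $1$ is a pair of pants or a one-holed torus. For $Y\subset S$ we write $Y^c=S-\overline Y$.

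A \emph{$j$-region} is a connected region of genus $j$ with one boundary curve. Its area is $2j-1$. A region of $S$ is \emph{admissible} if it is connected and contains a block of genus $k$. Thus $j$-regions are admissible for $j\geq k+1$, and so are blocks of genus at least $k$.

\p{Superinjective maps.} Adapting terminology of Irmak \cite{i1}, we call a map $\Phi$ from the admissible regions of $S$ to the regions of $S'$ \emph{superinjective} if:
\begin{enumerate}
\item[(S1)] no component of any $\Phi(Y)$ is a pair of pants;
\item[(S2)] $X\subset Y$ implies $\Phi(X)\subset\Phi(Y)$;
\item[(S3)] $X\cap Y=\emptyset$ if and only if $\Phi(X)\cap\Phi(Y)=\emptyset$.
\end{enumerate}
Taking $X=Y$ in (S3) shows that $\Phi(Y)$ is nonempty.

\p{Curves and arcs.} An \emph{arc} of a region $W$ is an isotopy class of essential properly embedded arcs in $\overline W$, with endpoints free to move in $\partial W$. A \emph{curve} of $W$ is an isotopy class of essential, nonperipheral simple closed curves. Two arcs, curves, or subsurfaces \emph{miss} each other if they have disjoint representatives. Arcs that do not miss each other \emph{cross}. An arc or curve \emph{lies in} an open set if it has a representative whose interior does.

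Let $Y$ be a $j$-region of $S$ with $j\geq2$, and let $a$ be a nonseparating arc of $Y$. Cutting along $a$ gives a region $Y_a$, which is a block of genus $j-1$. Since $Y-\overline{Y_a}$ is a pair of pants, $a$ is the only arc of $Y$ that misses $Y_a$. A separating arc cuts $Y$ into an $i$-region and a $(j-i)$-region, which we call its \emph{sides}.

\p{Triangulations.} We often view the boundary curves of $W$ as punctures. A set of distinct arcs that pairwise miss has at most $3|W|$ elements, and it is a \emph{triangulation} if it has exactly that many. Every such set extends to a triangulation.

If an arc $e$ is deleted from a triangulation, the remaining arcs cut $W$ into triangles and one further piece. If that piece is a square, replacing $e$ with the other diagonal is a \emph{flip}. Otherwise the piece is a once-punctured monogon, and $e$ is the only arc that completes the triangulation. The second case occurs for some triangulation exactly when a component of $W$ has more than one boundary curve. The \emph{flip graph} has the triangulations as vertices and the flips as edges.

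\begin{thm}[see Hatcher \cite{h}]\label{flips}
The flip graph of $W$ is connected. So is the subgraph spanned by the triangulations that contain a given arc.
\end{thm}

The \emph{arc complex} has a simplex for each set of distinct arcs that pairwise miss. We will use two rigidity theorems.

\begin{thm}[Irmak--McCarthy \cite{imc}]\label{arcs}
Every injective simplicial self-map of the arc complex of a compact, connected, orientable surface with nonempty boundary is induced by a homeomorphism.
\end{thm}

\begin{thm}[Irmak \cite{i2}]\label{curves}
Let $\phi$ be a self-map of the set of nonseparating curves of $S$. If $\phi$ takes each pair of distinct disjoint curves to a pair of distinct disjoint curves, then $\phi$ is induced by a homeomorphism.
\end{thm}

The version of Theorem~\ref{curves} for all curves is due to Hern\'andez Hern\'andez \cite{hh}.

\p{Pure subgroups.} Let $\Mod(S)[3]$ be the kernel of the action of $\Mod(S)$ on $H_1(S;\Z/3)$. Call a group of mapping classes of a connected surface \emph{large} if it contains two pseudo-Anosov elements with no common invariant foliation.

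\begin{thm}[Ivanov \cite{iv}; see also \cite{blm}]\label{ivanov}
\leavevmode
\begin{enumerate}
\item If an element of $\Mod(S)[3]$ preserves a multicurve, then it preserves each of its curves and each complementary component. On each component it is trivial or has infinite order.
\item Each subgroup $H<\Mod(S)[3]$ has a canonical reduction system $\sigma(H)$. This is a multicurve, and $\sigma(fHf^{-1})=f\sigma(H)$ for $f\in\Mod^\pm(S)$. On each component of $S-\sigma(H)$, the group induced by $H$ is trivial, infinite cyclic, or large.
\item A large group has finite centralizer and contains a nonabelian free group. Its finite index subgroups and its infinite normal subgroups are large.
\end{enumerate}
\end{thm}

The theorem holds equally for $S'$. We also recall that the extended mapping class group of a surface of genus at least $3$, closed or punctured, has no nontrivial finite normal subgroup.

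\section{Relations}\label{relations}

The only relations we use are commutation relations. For $H<\Mod(S)[3]$, the \emph{active region} $A(H)$ is the region determined by the union of those components of $S-\sigma(H)$ on which $H$ induces a large group. We use the same notation in $S'$. The following properties are standard; compare \cite{brm2}. Here $H''$ denotes the second derived subgroup.

\begin{lem}\label{active}
Let $H$ and $K$ be subgroups of $\Mod(S)[3]$.
\begin{enumerate}
\item If $H<K$, then $A(H)\subset A(K)$.
\item If $H$ and $K$ commute, then $A(H)\cap A(K)=\emptyset$.
\item If $A(H)\cap A(K)=\emptyset$, then $H''$ and $K''$ commute.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be a component of $S-\sigma(H)$ on which $H$ is large. Every curve fixed by $H$ misses $Q$.

(1) The curves of $\sigma(K)$ are fixed by $H$, so $Q$ lies in a component of $S-\sigma(K)$. The group induced by $K$ on that component is nonabelian, hence large.

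(2) The group $K$ preserves $\sigma(H)$, and so it preserves $Q$. It centralizes a large group on $Q$, so it acts trivially there. Thus $K$ fixes every curve of $Q$ and of $\partial Q$. A component of $S-\sigma(K)$ on which $K$ is large misses all of these curves, so it misses $Q$.

(3) Each element of $[H,H]$ is the product of an element supported in $A(H)$ and a multitwist about $\sigma(H)$. Such multitwists commute with $H$. Hence $H''$ is supported in $A(H)$, and likewise $K''$ is supported in $A(K)$.
\end{proof}

\p{Setup.} Let $N$, $\Gamma$, and $\rho$ be as in Main Theorem~\ref{main2}. The subgroup
\[ \Gamma_0=\Gamma\cap\Mod(S)[3]\cap\rho^{-1}\bigl(\Mod(S')[3]\bigr) \]
is normal and of finite index in $\Gamma$. For an admissible region $Y$, let $\Gamma_Y$ consist of the elements of $\Gamma_0$ supported in $Y$, and define
\[ \Phi(Y)=A(\rho(\Gamma_Y)). \]

\begin{prop}\label{super}
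The map $\Phi$ is superinjective, and $\Phi(fY)=\rho(f)\Phi(Y)$ for all $f\in\Gamma$.
\end{prop}

\begin{proof}
Equivariance follows from $\Gamma_{fY}=f\Gamma_Yf^{-1}$. Property (S1) holds because each component of an active region contains a subsurface that carries a pseudo-Anosov map. Property (S2) is Lemma~\ref{active}(1). If $X\cap Y=\emptyset$, then $\Gamma_X$ and $\Gamma_Y$ commute, so $\Phi(X)\cap\Phi(Y)=\emptyset$ by Lemma~\ref{active}(2).

For the converse, we first show that $A(\Gamma_Y'')=Y$. All blocks of genus $k$ lie in one $\Mod(S)$-orbit, so $N$ has a $k$-small element supported in a block in $Y$. The elements of $N$ supported in $Y$ therefore induce an infinite normal subgroup of the pure mapping class group of $Y$. By Theorem~\ref{ivanov}(3) this subgroup is large, and so are the groups induced by $\Gamma_Y$ and by $\Gamma_Y''$.

Now suppose that $\Phi(X)\cap\Phi(Y)=\emptyset$. By Lemma~\ref{active}(3) and the injectivity of $\rho$, the groups $\Gamma_X''$ and $\Gamma_Y''$ commute. Lemma~\ref{active}(2) gives $X\cap Y=\emptyset$.
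\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}, given Main Theorem~\ref{main3}]
We obtain $g'=g$ and an $h$ with $\Phi(Y)=h(Y)$ for all $3k$-regions $Y$. By equivariance, $f^{-1}h^{-1}\rho(f)h$ fixes every $3k$-region, for each $f\in\Gamma$. The elements of $\Mod^\pm(S)$ that fix every $3k$-region form a normal subgroup that is not large. It is therefore finite, and hence trivial.
\end{proof}

\section{Superinjective maps are geometric}\label{geometric}

This section proves Main Theorem~\ref{main3}. Fix a superinjective map $\Phi$.

\subsection{Area preserving}

We begin with the observation that area grows strictly along chains.

\begin{lem}\label{strict}
If $X\subsetneq Y$, and $X$, $Y$, and $X^c$ are admissible, then $|\Phi(X)|<|\Phi(Y)|$.
\end{lem}

\begin{proof}
We have $\Phi(X)\subset\Phi(Y)$, and $\Phi(X^c)$ meets $\Phi(Y)$ but not $\Phi(X)$.
\end{proof}

\p{Probes.} Let $Y$ be a $j$-region with
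\begin{equation}\label{range}
k+1\leq j\leq g-2k-1,
\end{equation}
and put $W=\Phi(Y)$. We study an arc of $Y$ through admissible regions that enter $Y$ only along that arc. This device is related to the sharing pairs of Brendle and Margalit \cite{brm1,brm2}.

Given an arc $a$ of $Y$, join its endpoints by a nonseparating arc $a^*$ of $Y^c$. Choose a subsurface of $Y^c-a^*$ of genus $k$ with one boundary curve, and join it to $a^*$ by an embedded path in $Y^c$. A regular neighborhood of the union of $a$, $a^*$, the path, and the subsurface is a block of genus $k$. We call the resulting region a \emph{probe} for $a$.

\begin{lem}\label{probe}
Let $R$ be a probe for $a$.
\begin{enumerate}
\item A region $Q\subset Y$ is disjoint from $R$ if and only if it misses $a$. In particular, $R$ meets $Y$.
\item If an arc $b$ misses $a$, then $b$ has a probe disjoint from $R$.
\end{enumerate}
\end{lem}

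\begin{proof}
(1) If $Q$ misses $a$, it can be isotoped off $R$. Conversely, the curve $a\cup a^*$ is in minimal position with $\partial Y$. Its geodesic representative therefore meets $Y$ in a representative of $a$, and this lies in $\overline R$.

(2) We work with $R$ before straightening. The surface $M$ obtained from $Y^c$ by removing $R$ is connected, has two boundary circles, and has genus $g-j-k-1\geq k$. If the endpoints of $b$ lie on different circles, join them by any arc $b^*$ in $M$. If they lie on the same circle, join them by an arc $b^*$ running parallel to $\partial R$; this arc is homologous to $a^*$. In both cases $b^*$ is nonseparating in $Y^c$, and it borders a component of $M-b^*$ of genus at least $k$. Complete the probe in that component.
\end{proof}

\p{Marks.} For a nonseparating arc $a$ of $Y$, let
\[ P_a=W-\overline{\Phi(Y_a)}. \]
By Lemma~\ref{strict}, $|P_a|\geq1$. We call $Y$ \emph{tight} if $|P_a|=1$ for every nonseparating arc $a$.

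Suppose that $Y$ is tight. Let $R$ be a probe for a nonseparating arc $a$, and put $V=\Phi(R)$. Lemma~\ref{probe}(1) and (S3) give
\begin{equation}\label{trace}
\emptyset\neq V\cap W\subset P_a .
\end{equation}
If $b\neq a$ is nonseparating, then $V$ meets $\Phi(Y_b)$, and so $P_b\neq P_a$.

Let $C$ be a component of $V\cap W$. If $\overline C$ is disjoint from $\partial W$, then $C$ is a component of $V$. It equals $P_a$ by area, and it is a one-holed torus by (S1). If $\overline C$ meets $\partial W$, then some arc of $W$ lies in $C$. Indeed, either the frontier of $C$ contains a geodesic arc of $\partial V\cap\overline W$, which is essential and can be pushed into $C$, or else $C$ is a region sharing a boundary curve with $W$.

It follows that if $P_a$ is a pair of pants, then at least one of its boundary curves lies in $\partial W$. By (S1), not all three do. We define the \emph{mark} $m(a)$ as follows.
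\begin{itemize}
\item If $P_a$ is a one-holed torus, then $m(a)=P_a$.
\item If $P_a$ is a pair of pants with one boundary curve in $\partial W$, then $m(a)$ is the unique arc of $W$ lying in $P_a$.
\item If $P_a$ is a pair of pants with two boundary curves in $\partial W$, then $m(a)$ is the arc of $P_a$ that joins them.
\end{itemize}
In the last two cases, $P_a$ is a regular neighborhood of $m(a)$ and the boundary curves it meets. So $m(a)$ always determines $P_a$, and distinct arcs have distinct marks.

\begin{lem}\label{marks}
Let $Y$ be tight, and let $a$ be a nonseparating arc of $Y$.
\begin{enumerate}
\item Suppose that $P_a$ is not a component of $W$, and let $R$ be a probe for $a$. Then there is an arc or one-holed torus $t$ lying in $\Phi(R)\cap W$ such that every arc, curve, or one-holed torus of $W$ that misses $t$ also misses $m(a)$.
\item If $b\neq a$ is nonseparating and misses $a$, then $m(b)$ misses $m(a)$.
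\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $C$ be as above. If $P_a$ is a torus, then its boundary is not in $\partial W$. So $C=P_a$, and we take $t=P_a$. If $P_a$ is a pair of pants, let $t$ be an arc of $W$ lying in $C$. Either $t=m(a)$, or $t$ cuts off a once-punctured monogon containing $m(a)$. The only arcs lying in such a monogon are $t$ and $m(a)$, and no curve lies in it. The statement follows.

(2) If one of $P_a$ and $P_b$ is a component of $W$, then the other lies in a different component, since they are distinct and both have area $1$. Otherwise, choose disjoint probes for $a$ and $b$, and let $t_a$ and $t_b$ be given by (1). These miss each other by (S3). Hence $t_b$ misses $m(a)$, and therefore $m(a)$ misses $m(b)$.
\end{proof}

Only a few probes fit side by side in $S$. Marks, however, do not depend on probes, so we can compare them two at a time and then pack all of them into $W$. Call a triangulation \emph{nonseparating} if each of its arcs is nonseparating.

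\begin{prop}\label{count}
If $Y$ is tight, then $|W|\geq|Y|$. If in addition $|W|=|Y|$, then every mark is an arc, and $m$ takes nonseparating triangulations of $Y$ to triangulations of $W$.
\end{prop}

\begin{proof}
By Lemma~\ref{tri}(1), every nonseparating arc belongs to a nonseparating triangulation. The $3|Y|$ marks of such a triangulation are distinct and pairwise miss. Suppose that $\tau$ of them are tori. The others are arcs in the complement of these tori, which has area $|W|-\tau$. Hence
\[ 3|Y|\leq\tau+3(|W|-\tau)=3|W|-2\tau. \]
Both assertions follow.
\end{proof}

Call a $j$-region \emph{intermediate} if $3k\leq j\leq g-3k$. Such a region satisfies \eqref{range}.

\begin{prop}\label{area}
We have $g'=g$. Every intermediate region $Y$ is tight and satisfies $|\Phi(Y)|=|Y|$.
\end{prop}

\begin{proof}
Let $\mu(j)$ be the minimum of $|\Phi(Y)|$ over all $j$-regions $Y$. Suppose that $k+2\leq j\leq g-k$. For each nonseparating arc $a$ of a $j$-region $Y$, there is a $(j-1)$-region $X\subset Y_a$. Lemma~\ref{strict} gives
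\begin{equation}\label{chain}
|\Phi(X)|<|\Phi(Y_a)|<|\Phi(Y)|.
\end{equation}
In particular, $\mu(j)\geq\mu(j-1)+2$.

Now let $j$ satisfy \eqref{range}. If $Y$ is tight, then $|\Phi(Y)|\geq 2j-1$ by Proposition~\ref{count}. If it is not, then $|\Phi(Y)|\geq|\Phi(Y_a)|+2$ for some $a$. Therefore $\mu(k+1)\geq3$, and for $j\geq k+2$ we have
\[ \mu(j)\geq\min\{2j-1,\ \mu(j-1)+3\}. \]
By induction, $\mu(j)\geq\min\{2j-1,\,3(j-k)\}$ throughout the range \eqref{range}. The value $j=3k-1$ lies in this range, and there the two terms agree. Using $\mu(j)\geq\mu(j-1)+2$, we obtain
\[ \mu(j)\geq 2j-1\qquad\text{for } 3k-1\leq j\leq g-k. \]

Let $Y$ be a $j$-region with $3k-1\leq j\leq g-3k+1$. The last estimate applies to both $Y$ and $Y^c$. Their images are disjoint, so
\[ 2g-2=|Y|+|Y^c|\leq|\Phi(Y)|+|\Phi(Y^c)|\leq 2g'-2. \]
Thus $g'=g$ and $|\Phi(Y)|=|Y|$. If $Y$ is intermediate, the outer terms of \eqref{chain} are now known to be $2j-3$ and $2j-1$. Hence $Y$ is tight.
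\end{proof}

\subsection{Arc preserving}

In this subsection $Y$ is an intermediate region and $W=\Phi(Y)$. By Propositions~\ref{count} and~\ref{area}, each nonseparating arc $a$ of $Y$ has a mark $m(a)$, which is an arc of $W$. For every admissible $Q\subset Y$ we have
\begin{equation}\label{detect}
Q\text{ misses }a\quad\Longleftrightarrow\quad\Phi(Q)\text{ misses }m(a).
\end{equation}
Indeed, if $Q$ misses $a$, then $\Phi(Q)\subset\Phi(Y_a)$. If $\Phi(Q)$ misses $m(a)$, then it is disjoint from $P_a$, and $Q$ misses $a$ by \eqref{trace}, (S3), and Lemma~\ref{probe}(1).

\begin{lem}\label{separating}
The map $m$ extends to all arcs of $Y$ in such a way that \eqref{detect} holds, and arcs that miss each other have images that miss each other.
\end{lem}

\begin{proof}
Let $a$ be separating. By Lemma~\ref{tri}(2), we can fix a triangulation $\Delta\cup\{a\}$ such that the arcs of $\Delta$ and the flip $a'$ of $a$ are nonseparating. Then $m(\Delta)\cup\{m(a')\}$ is a triangulation of $W$. Consequently no curve of $W$ misses $m(\Delta)$. At most two arcs outside $m(\Delta)$ miss $m(\Delta)$, and if there are two, then they cross.

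Let $R$ be any probe for $a$, and put $V=\Phi(R)$. We make two observations.

First, every arc or curve of $W$ lying in $V$ misses $m(b)$, for each nonseparating arc $b$ that misses $a$. This follows by applying Lemma~\ref{marks}(1) to a probe for $b$ that is disjoint from $R$.

Second, no arc of $m(\Delta)$ lies in $V$. To see this, let $b\in\Delta$. By Lemma~\ref{tri}(3), there is a flip between nonseparating triangulations that replaces $b$ with an arc $b'$ missing $a$. The distinct arcs $m(b)$ and $m(b')$ complete the same set of arcs to a triangulation, so they cross. Now apply the first observation to $b'$.

Each component of $\partial V\cap W$ can be pushed into $V$. By the two observations, these components are arcs that miss $m(\Delta)$ and do not belong to it. They are pairwise disjoint, so they all represent a single arc $t$. There is at least one such component, since otherwise $V$ would contain a whole component of $W$, and with it an arc of $m(\Delta)$.

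The components of $W-\partial V$ are strips between parallel copies of $t$, together with the pieces of $W$ cut along $t$. As $m(\Delta)\cup\{t\}$ is a triangulation, each of the latter pieces contains an arc of $m(\Delta)$. Hence $V\cap W$ is a nonempty union of strips parallel to $t$.

A region in $W$ is thus disjoint from $V$ exactly when it misses $t$. By (S3) and Lemma~\ref{probe}(1), the equivalence \eqref{detect} holds for $m(a)=t$. Applying it to $Q=Y_{a'}$ shows that $t\neq m(a')$. So $t$ is the flip of $m(a')$ in $m(\Delta)\cup\{m(a')\}$, and it does not depend on $R$.

Finally, let $b$ miss $a$. If $b$ is nonseparating, then $m(b)$ misses $m(a)$ by the first observation. If $b$ is separating, compute $m(a)$ and $m(b)$ from disjoint probes.
\end{proof}

\begin{lem}\label{local}
Let $a$ and $b$ be distinct arcs of $Y$. Then $m(a)\neq m(b)$ in each of the following cases: one of the arcs is nonseparating; the arcs miss each other; the arcs are exchanged by a flip.
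\end{lem}

\begin{proof}
Suppose that $m(a)=m(b)$. By \eqref{detect}, $a$ and $b$ miss the same admissible regions in $Y$. If $a$ were nonseparating, then $b$ would miss $Y_a$, and so $b=a$. Thus both arcs separate.

Some side $Q$ of $a$ has genus at least $\lceil 3k/2\rceil\geq k+1$, so it is admissible. Then $Q$ lies in a side $Q'$ of $b$, and $Q'$ in turn lies in a side of $a$. Hence $Q=Q'$, and $a$ and $b$ induce the same orthogonal splitting of $H_1(Y;\Z/2)$.

If $a$ and $b$ miss each other, they cut $Y$ into three pieces of positive genus, and they induce different splittings. Suppose instead that they are the diagonals of a square. The zero class $[b]$ is, in two ways, the sum of the classes of two edges of the square lying on opposite sides of $a$. So all four edges are null-homologous, and they cut off four pieces of positive genus. The two diagonals pair these pieces differently, and again the splittings differ.
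\end{proof}

The next proof uses flips in the manner of Irmak and McCarthy \cite{imc}.

\begin{prop}\label{localhomeo}
There is a homeomorphism $h_Y:Y\to\Phi(Y)$ that induces $m$.
\end{prop}

\begin{proof}
Since $|W|=|Y|$, Lemmas~\ref{separating} and~\ref{local} show that $m$ takes triangulations to triangulations, and takes the flip of an arc $e$ to a flip of $m(e)$. As $Y$ has one boundary curve, every arc of every triangulation of $Y$ can be flipped. So $m$ induces a covering map of flip graphs, and both graphs are connected by Theorem~\ref{flips}. By the first case of Lemma~\ref{local}, the image of a nonseparating triangulation has only one preimage. The covering is therefore an isomorphism.

It follows that $m$ is onto. It is also one-to-one. Indeed, the triangulations containing $m(a)$ are connected by flips that keep $m(a)$, and these lift to flips that keep $a$. So every triangulation whose image contains $m(a)$ contains $a$, and $m$ is injective on each triangulation. Thus $m$ is an isomorphism of arc complexes.

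Any two arcs of $Y$ are both crossed by some third arc. The same then holds in $W$, so $W$ is connected. Every arc of every triangulation of $W$ can be flipped, so $W$ has one boundary curve. Since $|W|=|Y|$, the two regions are homeomorphic. Now apply Theorem~\ref{arcs}.
\end{proof}

\subsection{Homeomorphism}

It remains to assemble the maps $h_Y$.

\begin{lem}\label{nested}
If $X\subset Y$ are intermediate regions, then $h_X$ and $h_Y$ agree on the curves of $X$.
\end{lem}

\begin{proof}
Assume that $X\neq Y$. Let $Q$ be either $X$, or $X_a$ for a nonseparating arc $a$ of $X$. The region $Y-\overline Q$ is connected, and it is filled by the arcs of $Y$ that miss $Q$. By \eqref{detect}, $\Phi(Q)\subset h_Y(Q)$. These regions have the same area by Proposition~\ref{area}, so they are equal.

We also have $h_X(X_a)=\Phi(X_a)$, by the definition of the mark. Hence $h_X^{-1}h_Y$ gives a mapping class of the open surface $X$ that fixes each $X_a$, and so fixes each nonseparating arc. The mapping classes with this property form a normal subgroup, which is finite because it fixes a triangulation. As $X$ has genus at least $3$, this subgroup is trivial.
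\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main3}]
By Proposition~\ref{area}, we may identify $S'$ with $S$. For a nonseparating curve $\alpha$ of $S$, choose an intermediate region $Y$ containing it, and set $\phi(\alpha)=h_Y(\alpha)$. This is a nonseparating curve. Each such $Y$ contains a $3k$-region that contains $\alpha$, and $(3k+1)$-regions are intermediate because $g>6k$. So by Lemmas~\ref{nested} and~\ref{connected}, $\phi(\alpha)$ does not depend on $Y$.

Let $\alpha$ and $\beta$ be distinct disjoint nonseparating curves. If $\alpha\cup\beta$ does not separate $S$, then it lies in a $2$-region. If it does, then it bounds a subsurface of genus $i\leq(g-1)/2$, and it lies in an $(i+1)$-region. Since $(g+1)/2\leq g-3k$, in both cases $\alpha$ and $\beta$ lie in a common intermediate region. Thus $\phi(\alpha)$ and $\phi(\beta)$ are distinct and disjoint.

By Theorem~\ref{curves}, $\phi$ is induced by some $h\in\Mod^\pm(S)$. An intermediate region $Y$ is filled by its nonseparating curves, so $h(Y)=h_Y(Y)=\Phi(Y)$.
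\end{proof}

\section{Triangulations and the graph of regions}\label{complexes}

The two lemmas of this section do not involve $\Phi$.

\begin{lem}\label{tri}
Let $Y$ be a $j$-region.
\begin{enumerate}
\item Every set of nonseparating arcs that pairwise miss extends to a nonseparating triangulation.
\item Every separating arc $a$ belongs to a triangulation in which the other arcs, and the flip of $a$, are nonseparating.
\item Let $a$ be separating, and let $b$ be a nonseparating arc that misses $a$. Then $b$ belongs to a nonseparating triangulation in which the flip of $b$ is nonseparating and misses $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Collapse $\partial Y$ to a marked point, so that arcs become based loops. An arc separates exactly when its class in $H_1(Y;\Z/2)$ is zero.

Let $e$ be a separating arc of a triangulation, and suppose that one side of $e$ contains no other separating arc of the triangulation. The flip of $e$ has class $[u]+[v]$, where $u$ and $v$ are arcs of the triangulation on opposite sides of $e$. These two classes lie in complementary summands, and one of them is nonzero. So the flip of $e$ is nonseparating.

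For (1), extend the given set to any triangulation, and remove its separating arcs one at a time by such flips. For (2), start with a triangulation containing $a$. As long as it has another separating arc, it has one with a side that contains no further separating arc, and we flip that one. At the end, the previous paragraph applies to $a$ itself.

For (3), present the side of $a$ containing $b$ as a polygon with boundary word $uvu^{-1}v^{-1}\cdots a$. The first three edges span a square with fourth edge $uvu^{-1}$ and with diagonals $uv$ and $vu^{-1}$. All of these arcs are nonseparating and miss $a$. By a change of coordinates on this side, we may assume that $b=uv$. Now apply (1) to $b$ and the edges of the square.
\end{proof}

For a nonseparating curve $\alpha$ of $S$ and $2\leq j\leq g-2$, define a graph $G_j(\alpha)$ as follows.
\begin{description}
\item[Vertices] the $j$-regions and $(j+1)$-regions that contain $\alpha$.
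\item[Edges] proper inclusions.
\end{description}

\begin{lem}\label{connected}
The graph $G_j(\alpha)$ is connected.
\end{lem}

\begin{proof}
We use Putman's method \cite{pu}. Every $(j+1)$-region in the graph is adjacent to a $j$-region. The mapping class group $M$ of $S$ cut along $\alpha$ acts on the graph, and it is transitive on the $j$-regions. So it suffices to join one $j$-region $Y$ to its image under each element of a generating set of $M$.

Arrange the handles of $S$ in a row, with $\alpha$ in the first. Let $Y$ consist of the first $j$ handles, and let $Y'$ consist of the first $j+1$. In the standard generating set of $M$ by Dehn twists \cite[Section 4.4]{fm}, only one curve crosses $\partial Y$, namely the one joining handles $j$ and $j+1$. That curve lies in $Y'$. Hence each generator takes $Y$ to a $j$-region contained in $Y'$, and $Y'$ is adjacent to both.
\end{proof}

\section{Questions}\label{questions}

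Our argument needs room for two disjoint probes, and it leaves the question of Hensel, Horbez, and Wade open in low genus.

\begin{q}
Does Main Theorem~\ref{main1} hold for $3\leq g\leq 6$?
\end{q}

The constant $6$ arises in the proof of Proposition~\ref{area}, where the image of a region of too small an area is only shown to gain three units per handle.

\begin{q}
Does Main Theorem~\ref{main2} hold under the weaker smallness hypothesis of \cite{brm2}?
\end{q}

Lifting to a double cover embeds a finite index subgroup of $\I_g$ in $\Mod(S_{2g-1})$.

\begin{q}
Can a finite index subgroup of $\I_g$, or of $\J_g(i)$, embed in $\Mod(S_{g'})$ when $g<g'<2g-1$?
\end{q}

Injectivity was used only once, to prove (S3).

\begin{q}
For large $g$, is every endomorphism of $\I_g$ with nonabelian image an automorphism?
\end{q}

\end{document}
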